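\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Sharp conditions for left-handed behavior in photonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the period of a lossless dielectric photonic crystal can be if the crystal is to show left-handed (LH) behavior, $\vec S\cdot\vec k<0$. The bound holds in one, two and three dimensions, and it is optimal for every phase index and every dielectric contrast. For contrasts up to 50 it implies that LH behavior requires $\lambda\le 2n_{\max}d$, where $d$ is the largest spacing of lattice planes. Isotropic layers approach this limit, while gyrotropic crystals of contrast 60 exceed it. We also prove that the lowest band of a two-dimensional crystal with full hexagonal symmetry is never LH, for either polarization and any contrast. In both regimes, negative refraction can be classified without a wedge experiment.\\
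PACS numbers: 42.70.Qs, 41.20.Jb, 78.20.Ci
\end{abstract}
\maketitle

In a medium with negative permittivity and permeability, the Poynting vector $\vec S$ opposes the wave vector $\vec k$ \cite{veselago}. Such left-handed (LH) media refract negatively, as was seen with a microwave prism \cite{shelby}, and they have been proposed as perfect lenses \cite{pendry}.

Photonic crystals (PCs) made of ordinary dielectrics also refract negatively, both in higher bands \cite{notomi} and in the lowest band \cite{luo}. Foteinopoulou and Soukoulis \cite{fs03,fs05} showed that negative refraction and LH behavior are distinct. They defined the latter by $\vec S\cdot\vec k<0$, with $\vec k$ in the first Brillouin zone (BZ), and proposed a wedge experiment to measure this sign. Their conclusions rest on band calculations and simulations of particular crystals.

Much less is known about conditions valid for all crystals. For square and cubic lattices of period $a$, Tsukerman \cite{tsukerman} obtained lower bounds on $a/\lambda$, where $\lambda$ is the vacuum wavelength. His bound for dielectrics with $\epsilon_1\le\epsilon\le\epsilon_2$ is
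$(a/\lambda)^{-2}\le\epsilon_2[1+\epsilon_2/(4\pi^2\epsilon_1)]$.
He also treated metals and losses, which we do not. However, those bounds are derived at $\vec k=0$, and they do not apply when the Bloch wavelength is comparable to the cell. Separately, Helffer, Hoffmann-Ostenhof and Nadirashvili \cite{hhn,hh} proved that the lowest band of a Schr\"odinger operator is monotonic for strips and rectangular lattices with mirror symmetry. We know of no such result for the hexagonal lattice, which is the one used in Refs.~\onlinecite{notomi} and \onlinecite{fs03}.

In this paper we find the optimal bound on the period throughout the BZ, and we construct crystals that approach it. We show that for contrasts up to 50 it reduces to a Bragg condition. We then exclude LH behavior from the entire lowest band of hexagonal crystals. All results are analytical.

We consider a nonmagnetic PC that is periodic in one, two or three directions. At the frequency of interest its permittivity is a measurable Hermitian tensor with
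\begin{equation}
0<\epsilon_1\le\epsilon(\vec r)\le\epsilon_2 .\label{eps}
\end{equation}
Isotropic, anisotropic and gyrotropic materials are all included. We put $n_j=\sqrt{\epsilon_j}$ and call $\chi=\epsilon_2/\epsilon_1>1$ the contrast. The shortest nonzero reciprocal lattice vector has length $2\pi/d$. Thus $d=a$ for the square lattice and $d=\sqrt3a/2$ for the hexagonal one.

Throughout, $\vec S$ is averaged over time and over the cell. The Bloch vector $\vec k\ne0$ is real and lies inside the first BZ, so that $|\vec k|<|\vec k+\vec G|$ for every reciprocal vector $\vec G\neq0$. For now we measure wave vectors in units of $\omega/c$. Then $n=|\vec k|$ is the magnitude of the phase index $n_p$, and $|\vec G|\ge\lambda/d$.

For $n\le n_1$ we define $\Phi(n)=n+n_2$. For $n_1<n<n_2$ we define
\begin{align}
m&=(n^2-\epsilon_1)(\epsilon_2-n^2)/n^2,\\
W(\vec q)&=(q^2-\epsilon_1)(q^2-\epsilon_2)+m\,\vec k\cdot\vec q
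-\frac{m^2|\vec k\times\vec q|^2}{4\epsilon_1\epsilon_2},\label{W}\\
\Phi(n)&=\sup\{|\vec q-\vec k|:\ W(\vec q)<0\}.
\end{align}
In this range $\Phi>n+n_2$, because $W(-n_2\hat k)<0$. Our first result is the following.

{\it (I) Every LH mode has $n<n_2$ and $\lambda/d\le\Phi(n)$. Conversely, for each $0<n<n_2$ there are crystals obeying Eq.~(\ref{eps}) that have LH modes of index $n$ with $\lambda/d$ arbitrarily close to $\Phi(n)$.}

To prove it, we expand the mode in plane waves $\vec q=\vec k+\vec G$, as in Refs.~\onlinecite{lombardet} and \onlinecite{tsukerman}. We write each electric amplitude as $\vec T+L\hat q$, with $\vec T\perp\vec q$. By Maxwell's equations, the corresponding amplitudes of $\vec H$ and $\vec D=\epsilon\vec E$ are $\vec q\times\vec T$ and $q^2\vec T$. Parseval's theorem then shows that $\vec S\cdot\vec k$ is a positive multiple of $\sum F_{\vec q}$, where
\begin{equation}
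F_{\vec q}=(\vec k\cdot\vec q)|\vec T|^2-q\,{\rm Re}(L\,\vec k\cdot\vec T^*).
\end{equation}
Equation (\ref{eps}) gives $(\vec D-\epsilon_1\vec E)^*\cdot(\vec D-\epsilon_2\vec E)\le0$ at every point. The cell average of this inequality is
\begin{align}
&\sum C_{\vec q}\le0,\label{sum}\\
&C_{\vec q}=(q^2-\epsilon_1)(q^2-\epsilon_2)|\vec T|^2+\epsilon_1\epsilon_2|L|^2 .\nonumber
\end{align}
Both sums converge, since $\vec E$, $\vec H$ and $\vec D$ are square integrable over the cell.

Suppose first that $n\ge n_2$, or that $n\le n_1$ and $\lambda/d>n+n_2$. Then $C_{\vec k}\ge0$, and every other harmonic has $q>n_2$. Equation (\ref{sum}) forces the mode to be a single transverse plane wave with wave vector $\vec k$, so $\vec S\cdot\vec k>0$.

For $n_1<n<n_2$ we combine the two sums with the multiplier $m$, in the manner of the duality bounds of photonic design \cite{angeris}. The value of $m$ is chosen so that
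\begin{equation}
C_{\vec k}+mF_{\vec k}=\epsilon_1\epsilon_2|L|^2\ge0 .
\end{equation}
For the other harmonics we use $q|\vec k\cdot\vec T^*|\le|\vec k\times\vec q|\,|\vec T|$ and complete the square:
\begin{equation}
C_{\vec q}+mF_{\vec q}\ge W|\vec T|^2+\epsilon_1\epsilon_2
\Big(|L|-\frac{m|\vec k\times\vec q|\,|\vec T|}{2\epsilon_1\epsilon_2}\Big)^2.\label{sq}
\end{equation}
If $\lambda/d>\Phi(n)$, then $W(\vec k+\vec G)\ge0$ for all $\vec G\neq0$. Hence $m\sum F_{\vec q}\ge-\sum C_{\vec q}\ge0$, and the mode is not LH. This proves the bound.

If all the $W(\vec k+\vec G)$ with $\vec G\ne0$ are positive, we obtain the strict inequality $\vec S\cdot\vec k>0$. Indeed, equality would again leave only the transverse plane wave $\vec k$, for which $F_{\vec k}>0$.

Two constructions show that the bound is optimal. The first is an isotropic layered medium of period $d$, with $\epsilon_2-\delta\le\epsilon\le\epsilon_2$ and $\delta$ small. At normal incidence its second band decreases strictly from the center of the BZ to the edge \cite{eastham}, so this band is LH. Comparison with a uniform medium by the min-max principle gives
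\begin{equation}
\lambda/d-n\ge\sqrt{\epsilon_2-\delta}.\label{layer}
\end{equation}
Along the band, $n$ tends to 0 at the center. At the edge $\lambda/d=2n$, so there $n\ge\sqrt{\epsilon_2-\delta}$. Every index in between occurs, and letting $\delta\to0$ settles the case $n\le n_1$.

For $n_1<n<n_2$, choose $\vec q$ with $W(\vec q)<0$ and $|\vec q-\vec k|$ close to $\Phi$. We may assume $|\vec q-\vec k|>n+n_2$, so that $q>n_2$. Let $\hat e$ be a unit normal to a plane containing $\vec k$ and $\vec q$. Let $\hat\tau$ be a unit vector in that plane with $\hat\tau\perp\vec q$ and $\vec k\cdot\hat\tau\ge0$. Take
\begin{align}
\vec E&=E_0\hat e\,e^{i\vec k\cdot\vec r}+(\hat\tau+L\hat q)e^{i\vec q\cdot\vec r},\nonumber\\
\vec D&=n^2E_0\hat e\,e^{i\vec k\cdot\vec r}+q^2\hat\tau\,e^{i\vec q\cdot\vec r},
\end{align}
with $L=m|\vec k\times\vec q|/(2\epsilon_1\epsilon_2)$ and $E_0^2=C_{\vec q}/(mn^2)>0$. These fields satisfy $\nabla\times\nabla\times\vec E=\vec D$, and $C_{\vec k}+C_{\vec q}=0$.

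The two harmonics are polarized orthogonally. Therefore $(\vec D-\epsilon_1\vec E)^*\cdot(\vec D-\epsilon_2\vec E)$ vanishes at every point, and not merely on average. With $\vec w=\vec D-\epsilon_1\vec E\ne0$, this says that $(\epsilon_2-\epsilon_1)\vec w^*\cdot\vec E=|\vec w|^2$. Consequently the tensor
\begin{equation}
\epsilon(\vec r)=\epsilon_1+(\epsilon_2-\epsilon_1)\,\vec w\,\vec w^{\dagger}/|\vec w|^2\label{medium}
\end{equation}
satisfies $\epsilon\vec E=\vec D$. It is Hermitian, with eigenvalues $\epsilon_1$ and $\epsilon_2$, and it is periodic with reciprocal vector $\vec G=\vec q-\vec k$. Since $|\vec G|>2n$, the vector $\vec k$ lies inside the first BZ. Finally,
\[
m(F_{\vec k}+F_{\vec q})=C_{\vec q}+mF_{\vec q}=W(\vec q)<0 .
\]
The mode is thus LH, with $\lambda/d=|\vec q-\vec k|$. This completes the proof of (I).

At moderate contrast there is a simple cutoff that does not involve $n$.

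{\it (II) If $\chi\le50$ and $\lambda>2n_2d$, every mode has $\vec S\cdot\vec k>0$. The same holds at any contrast for the E (TM) polarization of a two-dimensional (2D) crystal of isotropic materials. The constant 2 cannot be lowered, even for isotropic layers.}

The last statement follows from Eq.~(\ref{layer}) with $n\to n_2$. The cases $n\le n_1$ and $n\ge n_2$ were treated above. It remains to show that $W>0$ whenever $|\vec q-\vec k|>2n_2$.

We rescale so that $\epsilon_2=1$ and $\epsilon_1=\eta=1/\chi$. Let $Q=q^2$, $x=\vec q\cdot\hat k$ and $p=mn$. Then
\begin{equation}
W=(Q-\eta)(Q-1)+px-\frac{p^2}{4\eta}(Q-x^2).\label{W2}
\end{equation}
The condition $|\vec q-\vec k|>2$ implies $Q>1$. With $t=1-n^2$ and $p_0=nt$, we have $0\le p\le(1-\eta)p_0$. Now $W$ is concave in $p$ and positive at $p=0$, so it is enough to check the other end point. There, using $Q-\eta\ge(1-\eta)Q$,
\begin{equation}
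\frac{W}{1-\eta}\ge Q(Q-1)+p_0x-\frac{\chi-1}{4}\,p_0^2\,(Q-x^2).\label{W3}
\end{equation}
Put $\gamma=\frac12+\frac{11}{5}t$. For $\chi\le50$ one has $(\chi-1)p_0^2/4\le\gamma$ \cite{note1}. Direct expansion gives the identity
\begin{align}
&Q(Q-1)+p_0x-\gamma(Q-x^2)\nonumber\\
&\quad=\gamma\big(|\vec q-\vec k|^2-4\big)+\big(Q-\tfrac12-\gamma\big)^2\nonumber\\
&\qquad+\gamma\Big(x+n+\frac{p_0}{2\gamma}\Big)^2
+t^2\Big(\frac{14}{25}-\frac{1-t}{4\gamma}\Big).
\end{align}
The first term on the right is positive. The others are nonnegative, since $\gamma\ge\frac12$. Hence $W>0$.

For the E polarization all $L$ vanish. The last terms of Eqs.~(\ref{W}), (\ref{sq}), (\ref{W2}) and (\ref{W3}) can then be omitted, and the same argument works for every $\chi$. This proves (II).

Some restriction on the contrast is necessary. At $\chi=60$ the medium (\ref{medium}) can be LH with $\lambda>2n_2d$, and for large contrast
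\[
\sup_n\Phi=n_2\big[\sqrt{\chi/27}+O(1)\big]
\]
\cite{note2}. Thus the Bragg cutoff first fails at a contrast between 50 and 60. We stress that the medium (\ref{medium}) is gyrotropic. We have not determined whether reciprocal media reach $\Phi(n)$ for $n_1<n<n_2$.

As an example, take $\epsilon_1=1$ and $\epsilon_2=12.96$, as in Ref.~\onlinecite{fs03}. For any shape of the inclusions, an LH mode needs $d/\lambda\ge1/7.2$. If $n_p=-1$, it needs $d/\lambda\ge1/4.6$. As $n\to0$ the bound becomes $1/3.6\approx0.278$, compared with $0.241$ from Ref.~\onlinecite{tsukerman}. For $n\le n_1$ our bound agrees with a min-max estimate of the upper bands. The main content of (I) and (II) lies at $n>n_1$, where the lowest bands must also be controlled.

Negative refraction has no such cutoff, since it occurs even in uniform anisotropic media with tilted axes \cite{zhang}. By (II), any negative refraction seen at $\lambda>2n_2d$ with $\chi\le50$ is right-handed.

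We now turn to symmetric 2D crystals, where LH behavior can be excluded from a whole band.

{\it (III) Let a 2D crystal of isotropic materials have the full hexagonal symmetry $p6mm$. For either polarization and any contrast, every mode of the lowest band has $\vec S\cdot\vec k\ge0$. The top of this band is reached at the corners of the BZ.}

We return to ordinary wave vectors, set $a=1$, and put the origin on a sixfold axis. The field component $u$ along the rods obeys
\[
-\nabla\cdot\sigma\nabla u=(\omega/c)^2\rho u .
\]
Here $(\sigma,\rho)=(1,\epsilon)$ for the E polarization and $(1/\epsilon,1)$ for the H polarization. Let $f(\vec k)$ be the lowest eigenvalue $(\omega/c)^2$.

Given a lowest mode $u$ at $\vec k$ and a trial Bloch function $U$ at $\vec k'$, define the cell integrals
\begin{equation}
I=\int\rho|U|^2,\qquad N=\int\sigma|\nabla U|^2-f(\vec k)I .
\end{equation}
The variational principle gives
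\begin{equation}
N\ge[f(\vec k')-f(\vec k)]\,I .\label{var}
\end{equation}
Suppose that $U$ depends smoothly on $\vec k'$ and equals $u$ at $\vec k'=\vec k$. Then $N=0$ at that point. Because $u$ is stationary, the gradient of $N$ with respect to $\vec k'$ there is $2\int\sigma\,{\rm Im}(u^*\nabla u)$, a positive multiple of $\vec S$. We shall write $u$ exactly as a Bloch sum of pieces that overlap only their nearest neighbors. The dependence of $N$ on $\vec k'$ is then explicit.

The first decomposition is into rows. The lattice contains $\vec a=(1,0)$ and $\vec b=(1/2,\sqrt3/2)$. Let $s$ stand for either $x$ or $y$, and let $h$ be the $s$ component of $\vec b$. The lines $s=jh$, with $j$ an integer, are mirrors, and $2h\hat s$ is a lattice vector. Put $\theta=hk_s$ and suppose $0<\theta<\pi$. With $\tilde u$ the mirror image of $u$ in $s=0$, define
\begin{equation}
\phi=\frac{e^{i\theta}\tilde u-e^{-i\theta}u}{2i\sin\theta},\qquad 0\le s\le h .
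\end{equation}
The Bloch condition gives $\tilde u=e^{-2i\theta}u$ on $s=h$, so $\phi$ vanishes there. We extend $\phi$ evenly to $-h\le s\le0$, and by zero elsewhere.

For $\vec k'$ differing from $\vec k$ only in its $s$ component, let $\theta'=hk'_s$ and
\begin{equation}
U=\sum_je^{ij\vec k'\cdot\vec b}\,\phi(\vec r-j\vec b).
\end{equation}
This is a Bloch function at $\vec k'$. At $\vec k'=\vec k$ it equals $u$. Indeed, in the strip $0<s<h$ the term $j=1$ is $e^{i\theta}(u-\tilde u)/(2i\sin\theta)$, which adds to $\phi$ to give $u$.

Only adjacent terms overlap, and reflection in $s=0$ sends $\theta'$ to $-\theta'$. So $N$ and $I$ are affine functions of $\cos\theta'$. Since $I\ge0$ everywhere and $I>0$ at $\theta$, we have $I>0$ for $0<\theta'<\pi$. Moreover,
\begin{equation}
N=\beta(\cos\theta-\cos\theta'),
\end{equation}
where $\beta$ has the sign of $S_s$. Equation (\ref{var}) and the continuity of $f$ now give two rules on the segment $0\le\theta'\le\pi$.

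(a) If $f(\theta')\ge f(\theta)$ for some $\theta'>\theta$, then $S_s\ge0$. If this holds for some $\theta'<\theta$, then $S_s\le0$.

(b) If $S_s\ge0$, then $f(\theta')\le f(\theta)$ for all $\theta'\le\theta$. If $S_s=0$, this holds for all $\theta'$.

By symmetry it suffices to treat the triangle with vertices $\Gamma=(0,0)$, $M=(0,2\pi/\sqrt3)$ and $K=(2\pi/3,2\pi/\sqrt3)$. We proceed in three steps.

First, consider the corner $K_0=(4\pi/3,0)$, at which $f=f(K)$. There we can choose a lowest mode that is an eigenfunction of the $120^\circ$ rotation, and such a mode has $\vec S=0$. Rule (b) with $s=x$ gives $f(k_x,0)\le f(K)$ for $0\le k_x\le2\pi$. This segment consists of images of $\Gamma K$ and $KM$. Hence
\begin{equation}
f\le f(K)\quad\text{on $\Gamma K$ and $KM$}.\label{edge}
\end{equation}
By rule (a), all lowest modes on the open segment $\Gamma K$ have $\vec S\cdot\vec k\ge0$.

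Second, let $\vec k$ be an interior point of the triangle. The horizontal line through $\vec k$ meets $\Gamma K$ at a point $A$. At $A$ choose a lowest mode of definite parity under the mirror along $\Gamma K$. Its $\vec S$ is parallel to $\Gamma K$, so $S_x\ge0$ by the first step. Rule (b) gives $f(\vec k)\le f(A)$. Rule (a) then gives $S_x\ge0$ for every lowest mode at $\vec k$.

Third, let $\vec k$ be in the interior of the triangle or on the open segment $\Gamma M$. Let $\vec P=(k_x,2\pi/\sqrt3)$ be the point of $MK$ above it. We claim that
\begin{equation}
f(\vec k)\le f(\vec P).\label{claim}
\end{equation}
Rule (a) with $s=y$ then gives $S_y\ge0$. Together with the first two steps, this yields $\vec S\cdot\vec k\ge0$. Equations (\ref{edge}) and (\ref{claim}) also place the top of the band at $K$. So (III) follows from the claim.

To prove it, take a lowest mode $u$ at $\vec P$. We may assume that $u$ is even or odd in $y$, since $\vec P$ and its mirror image differ by a reciprocal lattice vector. If $u$ is odd, it vanishes on all the lines $y=j\sqrt3/2$. We multiply it by $e^{ij(\theta-\pi)}$ in the $j$th strip, where $\theta=\sqrt3k_y/2$. The result is a Bloch function at $\vec k$ with the same Rayleigh quotient, and Eq.~(\ref{claim}) follows.

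If $u$ is even, we use a second decomposition, into lattice sites. Put $\xi=e^{i\vec P\cdot\vec b}=-e^{ik_x/2}$. Then $e^{i\vec P\cdot\vec a}=\xi^2$, and $\xi^3\ne1$ because $0\le k_x<2\pi/3$. Let $\Delta$ be the triangle with vertices $0$, $\vec a$, $\vec b$. Let $R$ be the rotation of $\Delta$ that takes $0\to\vec a\to\vec b\to0$. Define on $\Delta$
\begin{equation}
\psi(\vec r)=\frac{u(\vec r)-\xi\,u(R\vec r)}{1-\xi^3}.
\end{equation}
On the side joining $\vec a$ and $\vec b$, the map $R$ acts as the reflection $y\to-y$ followed by the translation $\vec b-\vec a$. Therefore $u(R\vec r)=\xi^{-1}u(\vec r)$ on that side, and $\psi$ vanishes there.

We extend $\psi$ to the six triangles around the origin by reflection in their common sides, and by zero elsewhere. The extension has finite energy. It is even in $y$ and invariant under the $120^\circ$ rotation about the origin. Summing over lattice vectors $\vec l$, we form
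\begin{equation}
U=\sum_{\vec l}e^{i\vec k'\cdot\vec l}\,\psi(\vec r-\vec l\,).
\end{equation}
On $\Delta$, rotational invariance gives $\psi(\vec r-\vec b)=\psi(R\vec r)$ and $\psi(\vec r-\vec a)=\psi(R^2\vec r)$. At $\vec k'=\vec P$ the sum therefore telescopes:
\begin{equation}
U=\psi(\vec r)+\xi\psi(R\vec r)+\xi^2\psi(R^2\vec r)=u(\vec r).
\end{equation}
Both sides are even in $y$ and obey the same Bloch condition, so they agree everywhere.

Now form $N$ and $I$ with $f(\vec P)$ as the reference eigenvalue. Only nearest neighbors overlap, and the overlaps along the three directions $\vec a$, $\vec b-\vec a$ and $-\vec b$ are equal. Thus $N$ and $I$ are real affine functions of the single complex number
\begin{align}
z&=e^{i\vec k'\cdot\vec a}+e^{i\vec k'\cdot(\vec b-\vec a)}+e^{-i\vec k'\cdot\vec b}\nonumber\\
&=e^{ik'_x}+2v\,e^{-ik'_x/2},\qquad v=\cos(\sqrt3k'_y/2).
\end{align}
The corners $(\pm2\pi/3,2\pi/\sqrt3)$ correspond to $z_\pm=(-3\pm3\sqrt3\,i)/2$. By Eqs.~(\ref{var}) and (\ref{edge}), $N\ge0$ at both. Hence the affine function $N$ is nonnegative on the whole segment joining $z_+$ and $z_-$.

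Fix $k'_x=k_x$ and put $\zeta=\cos(k_x/2)>1/2$. The point $\vec P$ corresponds to $v=-1$. We continue the straight line $z(v)$ to $v_*=-\zeta-1/(4\zeta)<-1$, where
\begin{equation}
{\rm Re}\,z=-\frac32,\qquad({\rm Im}\,z)^2=\frac{27}{4}-\frac{(4\zeta^2-1)^3}{4\zeta^2}.
\end{equation}
This point lies between $z_+$ and $z_-$. So $N(v_*)\ge0$ while $N(-1)=0$, and it follows that $N\le0$ for $v>-1$. Also $I>0$ for $-1\le v<1$, because $I(-1)>0$ and $I(1)\ge0$. Equation (\ref{var}) now gives the claim (\ref{claim}), and (III) is proved.

The same conclusion holds for rectangular and square lattices with mirrors along both axes. For Schr\"odinger operators this is the case treated in Refs.~\onlinecite{hhn} and \onlinecite{hh}, and it also follows from rule (a) \cite{note3}. In all these symmetric crystals, LH behavior needs the second band or a higher one. By the min-max principle such bands have $\lambda\le2n_2d$. The Bragg cutoff therefore holds for them at every contrast, for the H polarization as well.

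The proof also shows that the separation found in Ref.~\onlinecite{fs03} is a general feature of hexagonal crystals. Consider the zone edge from $K_0$ to its midpoint $(\pi,\pi/\sqrt3)$. Suppose that at some point between these two the lowest band is nondegenerate and has $\vec S\ne0$. By mirror symmetry $\vec S$ is parallel to the edge. By Eq.~(\ref{edge}) and rule (a), applied to the image of this edge on $k_y=0$, it points toward $K_0$. Thus
\[
S_x>0,\qquad k_yS_y<0,\qquad\vec S\cdot\vec k>0 ,
\]
and the same inequalities hold for nearby modes inside the BZ. If the crystal fills $x>0$ and the incident medium can supply this $k_y$, these modes refract negatively although they are right-handed.

In conclusion, we have found the optimal bound on the period of a lossless dielectric crystal that supports an LH mode of given phase index. Up to contrast 50, no geometry in any dimension gives LH behavior at wavelengths longer than $2n_2d$. With full hexagonal symmetry in two dimensions, the lowest band is excluded as well, whatever the contrast. In these regimes the sign of $\vec S\cdot\vec k$ is known in advance, and the wedge experiment is needed only outside them.

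\begin{thebibliography}{99}
\bibitem{note1} We have
$p_0^2=t^2(1-t)=\frac{5t}{27}+\frac{25}{729}-(t-\frac59)^2(t+\frac19)$.
The linear inequality $\frac{49}{4}(\frac{5t}{27}+\frac{25}{729})\le\frac12+\frac{11t}{5}$ holds at $t=0$ and at $t=1$, and hence in between.
\bibitem{note2} We use the rescaled variables of Eq.~(\ref{W2}). For $\chi=60$ take $n=2/3$, $Q=5/2$ and $x=-4/5$. Then $p=77/216$, $W<-1/10$ and $|\vec q-\vec k|^2=361/90>4$. For large $\chi$ write
$W=Q(Q-Q_0)+\frac{p^2}{4\eta}(x+2\eta/p)^2$, with $Q_0=1+\eta+p^2/(4\eta)$.
Since $p^2\le4/27$, the condition $W<0$ requires $Q<2+\chi/27$. Conversely, $n^2=1/3$ gives $p^2=\frac{4}{27}(1-3\eta)^2$ and $Q_0=\chi/27+O(1)$. With $x=-2\eta/p$, one then has $W<0$ for $Q$ just below $Q_0$. Finally, $|\vec q-\vec k|$ differs from $\sqrt Q$ by at most 1.
\bibitem{note3} Take $\vec b=h\hat s$, where $h$ is the period along $s$. The row decomposition is unchanged. At $\theta=\pi$, a lowest mode of definite parity is odd about $s=0$ or about $s=h/2$, so it vanishes on a family of lines of spacing $h$. Changing its phase from strip to strip gives $f(\theta)\le f(\pi)$. Rule (a) then gives $k_sS_s\ge0$ along both axes.
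\end{thebibliography}

\end{document}
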